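# Automatic Learners, Limited Memory and Π¹₁-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an automatic family of languages can be learnt in the limit from positive data is decidable, by Angluin's tell-tale criterion. This paper shows that no such criterion exists once the memory of the learner is limited. The main result is that the set of automatic families with an iterative automatic learner is $\Pi^1_1$-complete. The same holds for recursive iterative learners and for automatic learners with hypothesis-size memory. Hence iterative learnability has no arithmetical characterisation, even for automatic families. Furthermore, some automatic family has an iterative learner but no hyperarithmetical one. For automatic learners with word-size or unrestricted memory, learnability is shown to be undecidable. The paper also answers a question of Case, Jain, Seah and Stephan: every function computed in alternating linear time by a position-faithful one-tape Turing machine is automatic.

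## 1. Introduction

Much of inductive inference rests on characterisation theorems. Angluin [1] described the indexed families which are learnable in Gold's model [7] in terms of finite tell-tale sets. For automatic families, Jain, Luo and Stephan [9] showed that the mere existence of tell-tales guarantees a recursive learner. This condition is a first-order statement about the family and is therefore decidable. They also introduced automatic learners, which are weaker because they forget data. Case, Jain, Seah and Stephan [6] identified automatic functions with a form of linear time and found storage devices which restore full learning power. This leaves the question of which families can be learnt without such help, that is, what replaces Angluin's condition when memory is limited.

Section 2 completes the machine characterisation of automatic functions. It was shown in [6] that they are the functions computed in linear time by deterministic, or equivalently non-deterministic, position-faithful one-tape Turing machines. The case of alternating machines was left open there. For language recognition, Tadaki, Yamakami and Lin [18] treated a constant number of alternations. Here it is shown that even unbounded alternation gives only automatic functions.

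Section 3 contains the main result. It concerns iterative learners, which remember nothing but their last hypothesis. This classical model of limited memory goes back to Wiehagen [19]; see also [12, 15] and, for recent work, [13]. Lange and Zeugmann [15] gave a sufficient condition for iterative learnability, but no characterisation in the style of Angluin appears to be known. Such characterisations are arithmetical. Indeed, Beros [3] showed that explanatory and behaviourally correct learnability of uniformly r.e. families are $\Sigma^0_4$-complete and $\Sigma^0_5$-complete, respectively.

Iterative learnability turns out to lie outside the arithmetical hierarchy. Every recursive tree can be translated into a learnable automatic family with the following gap. If the tree is well-founded, the family has an iterative automatic learner. Otherwise it has no iterative learner at all, whatever its computational power. Thus the demand that the memory converges raises the complexity of learnability from decidable to $\Pi^1_1$-complete.

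Section 4 turns to the other memory models of [9]. Learnability remains $\Pi^1_1$-complete for hypothesis-size memory. It is undecidable for word-size memory, which is the linear time model of [6] without additional storage, and for unrestricted memory.

## 2. Automatic Functions and Alternating Linear Time

The convolution $\mathrm{conv}(x,y)$ writes two words on parallel tracks and pads the shorter one with the blank $\boxdot$. Longer tuples are treated in the same way. A relation is *automatic* if the convolutions of its tuples form a regular set, and a function is automatic if its graph is. Every relation which is first-order definable from automatic relations is automatic, and an automaton for it can be computed from the definition [11].

**Definition 2.1** (Case, Jain, Seah and Stephan [6]). An *alternating position-faithful one-tape Turing machine* starts on cell $0$, which holds a fixed end marker $\boxplus$. The input $x$ occupies cells $1,\ldots,|x|$ and all later cells are blank. Each branching is controlled by one of two players, $\exists$ and $\forall$. The output of a run is the word between $\boxplus$ and the first blank when the run halts.

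The machine *computes* $f$ if, for every $x$, the value $f(x)$ is the unique $y$ such that $\exists$ can force the run to accept with output $y$. It works in *linear time* if there is a constant $c$ such that every run on every input of length $n$ halts within $c(n+1)$ steps.

**Theorem 2.2.** *Every function computed in linear time by an alternating position-faithful one-tape Turing machine is automatic.*

**Proof.** The players may alternate often, but the head crosses each boundary between two cells only boundedly often. So the effect of the left part of the tape on the game can be summarised by one of finitely many types.

The bound on crossings is Hennie's argument [8], as used for branching machines in [18]. Boundary $j$ lies between cells $j$ and $j+1$. Its crossing sequence in a run lists the states in which it is crossed. Suppose that two boundaries $i<j\le n$ have the same crossing sequence in a run on an input of length $n$. Deleting cells $i+1,\ldots,j$ then gives a run on a shorter input, in which the remaining boundaries keep their crossing sequences.

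At least half of the boundaries $0,\ldots,n$ have crossing sequences of length at most $2c$. Hence, if $n$ exceeds some constant $n_0$, three of them have the same one. Given any boundary $b$, two of these three lie weakly on the same side of $b$, so the input can be shortened without losing the crossing sequence of $b$. Every crossing sequence therefore occurs on an input of length at most $n_0$ and has length at most $K=c(n_0+1)$.

Let $f$ be the function computed and let $\dashv$ be a new symbol. It suffices to show that
$$G=\{\mathrm{conv}(x,y{\dashv}):f(x)=y\}$$
is regular. A word $z=\mathrm{conv}(x,y{\dashv})$ gives each cell $i\ge1$ an initial content and possibly a *target*. The target is $y_i$ for $i\le |y|$ and the blank for $i=|y|+1$; later cells have none. For $i\le|z|$, content and target are determined by the $i$-th letter of $z$. Now $z\in G$ iff $\exists$ can force the machine to accept with all targets met.

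Split $z=uv$ and call cells $0,\ldots,|u|$ the left part. A *left position* consists of the contents and targets of these cells, and a right position is defined likewise. The $k$-types of left positions, of any length, are defined inductively.

- The $0$-type says whether all targets in the left part are met.
- A play starting in the left part has the *$k$-outcome* "success" if it accepts without leaving this part and all left targets are met. It has the $k$-outcome $(q,\tau)$ if it first leaves the left part in state $q$ and the left position at that moment has $k$-type $\tau$. Other plays have no $k$-outcome.
- The $(k+1)$-type consists of the $0$-type and, for each state $q$, the collection of those sets $S$ such that $\exists$ can force a $k$-outcome in $S$ when the head enters the left part in state $q$.

For each $k$ there are finitely many $k$-types.

Consider the game with the head in the right part and the extra rule that $\exists$ loses if the left part is entered more than $k$ further times. By induction on $k$, the winner depends on the left position only through its $k$-type. Indeed, if the machine halts before the head returns, only the $0$-type matters. If the head returns and $k=0$, then $\exists$ loses. If it returns and $k>0$, then $\exists$ wins iff $\exists$ can force one of the $(k-1)$-outcomes which are winning against the current right position. By induction, this set of outcomes is well defined and depends only on the right position.

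For $k=K$ the extra rule never applies. Associate with $u$ the collection of all sets in which $\exists$ can force the $K$-outcome to lie from the initial configuration. Whether a well-formed word $uv$ belongs to $G$ depends only on this collection and on $v$. There are finitely many such collections, and the well-formed words form a regular set. So $G$ is regular by the Myhill–Nerode theorem. ∎

**Remark 2.3.** It matters that the time bound applies to all runs, as it does in [6]. If only a shortest accepting run is counted, non-deterministic one-tape machines already accept an NP-complete language in linear time [16].

## 3. Iterative Learners

A family $\{L_e:e\in I\}$ is *automatic* if $I$ and $\{\mathrm{conv}(e,w):e\in I,\ w\in L_e\}$ are regular. In decision problems, it is given by automata for these two sets. A *text* for a language is an infinite sequence of words in which exactly the members of the language occur.

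**Definition 3.1** ([7, 9, 19]). A *learner* starts with a fixed memory. In each cycle it maps its memory and the next word of a text to a new memory and a hypothesis, which is an index in some hypothesis space. It *learns* a family if, on every text for a language of the family, its hypotheses converge to one index for that language.

The learner is *automatic* if its map and its hypothesis space are automatic. It is *recursive* if its map is recursive and its hypothesis space is uniformly r.e. Furthermore, the learner

- has *word-size memory* if its memory is, up to an additive constant, no longer than the longest datum seen so far;
- has *hypothesis-size memory* if its memory is, up to an additive constant, no longer than its last hypothesis;
- is *iterative* if its memory is its last hypothesis.

The hypothesis space is chosen together with the learner and may list a language many times. An iterative learner is thus a learner whose memory determines its conjecture and changes only finitely often on each relevant text. It *ignores* $w$ after a finite sequence $\sigma$ if reading $w$ after $\sigma$ leaves its memory unchanged. Inserting ignored words into a text does not alter what the learner does on the rest of the text.

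A *tree* is a set of finite sequences of natural numbers which is closed under prefixes. It is *well-founded* if it has no infinite branch. In a standard listing of the primitive recursive trees, the indices of the well-founded ones form a $\Pi^1_1$-complete set [17].

**Theorem 3.2.** *From a recursive tree $T$ one can compute an automatic family $\mathcal L_T$ with the following properties.*

*(a) If $T$ is well-founded, then $\mathcal L_T$ has an iterative automatic learner with word-size memory.*

*(b) If $T$ has an infinite branch, then $\mathcal L_T$ has no iterative learner, not even a non-recursive one.*

Two lemmas prepare the proof. The first is a version of the locking sequence argument of Blum and Blum [4].

**Lemma 3.3.** *Let $M$ be an iterative learner for $L$, and let $F$ be a finite proper subset of $L$. Let $\sigma$ be a sequence of words from $L-F$ after which $M$ ignores every word of $F$. Then $\sigma$ has a proper extension by words from $L-F$ after which $M$ conjectures $L$ and ignores every word of $L-F$. The extension can be chosen to contain any given finite subset of $L-F$.*

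**Proof.** Continue $\sigma$ by a text for $L-F$ in which every word occurs infinitely often. Inserting the words of $F$ after $\sigma$ gives a text for $L$ and does not affect $M$. So the memory converges to an index for $L$, and every word of $L-F$ is presented after that point. Every sufficiently long prefix is as required. ∎

The second lemma codes $T$ into an automatic relation. Configuration graphs were used for this purpose by Khoussainov and Minnes [10]. The additional feature needed here is that a path can be continued at every sufficiently large length.

The *nodes* will be words $x$ with marked positions $m_1<\cdots<m_k=|x|$, and $m_0$ stands for $0$. The empty word $\varepsilon$, with $k=0$, is the *root*.

**Lemma 3.4.** *From $T$ one can compute a regular set of nodes and an automatic child relation with the following properties.*

*(i) A child of $x$ has the marks of $x$ and one further mark at its end. Each node has either no child or exactly one child of each greater length.*

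*(ii) If $m_1,m_2,\ldots$ are the marks along an infinite path from the root, then $T$ has an infinite branch $f$ with $f(i)\le m_i$ for all $i\geq 1$.*

*(iii) If $f$ is an infinite branch of $T$, then every node which is reachable from the root and whose marks satisfy $m_i\ge f(i)$ has children.*

**Proof.** Let $P$ be a deterministic one-tape Turing machine which starts on cell $1$, never moves to the left of it, and has a read-only track carrying marks. For $k=1,2,\ldots$, it locates the first $k$ marks and halts if $T$ contains no sequence $(a_1,\ldots,a_k)$ with $a_i\le m_i$ for all $i\le k$. If there are infinitely many marks, then by König's lemma $P$ runs forever iff they bound an infinite branch of $T$.

A node other than the root consists of a mark track ending in a mark and a configuration of $P$ of the same length. The children of the root hold one mark and the initial configuration. A node with a halting configuration has no child. For any other node $x$, the child of length $m>|x|$ is obtained by padding $x$ with blanks, marking position $m$ and performing one step of $P$. This relation is automatic and satisfies (i).

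A node at depth $t$ below the root holds the configuration of $P$ after $t-1$ steps, on any infinite mark track extending its own. This gives (ii). For (iii), extend the given marks to an infinite sequence bounding $f$. ∎

**Proof of Theorem 3.2.** The idea is as follows. An iterative learner must come to rest on each language, and while it rests it overlooks the data from that language. The family has a language $L_x$ for each node $x$, together with large languages $U_r$. Each $L_x$ contains a ticket for $x$ and the tickets of the children of $x$. A learner resting on $L_x$ may overlook the ticket of a child $y$. It then cannot insist on seeing this ticket before it comes to rest on $L_y$. In this way overlooking is handed down along paths, and along an infinite path enough evidence for $U_r$ can be hidden to prevent convergence.

The difficulty lies in part (a). The regular set of nodes also contains unreachable nodes, and the learner has to rest on their languages too. The construction lets the learner wait in such cases for a word called the key. Having seen the key compensates for everything which is overlooked during that rest.

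*The family.* There are four kinds of data, written over disjoint alphabets.

- For every node $x\neq\varepsilon$ there is a *name* $\mathrm{name}(x)$, which is a copy of $x$.
- For every node $x\neq\varepsilon$ there is a *ticket* $\mathrm{ticket}(x)$, which is another copy of $x$.
- A *key* is an interval $(p,m]$ with $0\le p<m$. It is written as a word of length $m$ with the interval marked.
- A *probe* is a triple $(j,b,\Lambda)$, where $j\ge1$, $b\in\{0,1\}$, and $\Lambda$ is a set of pairwise disjoint keys of length at most $j$. It is written as a word of length $j$ which shows $b$ and marks the first and last position of each member of $\Lambda$.

Let $x$ have the marks $m_1,\ldots,m_k$. Put $\kappa_i=(m_{i-1},m_i]$ for $1\le i\le k$, and let $\kappa_0$ be a dummy which belongs to no set $\Lambda$. If $k\ge1$, put
$$\mathrm{key}(x)=\kappa_k,\qquad p(x)=m_{k-1},\qquad r(x)=m_1 .$$

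With the convention $m_{k+1}=\infty$, the node $x$ *forbids* the keys $\kappa_1,\ldots,\kappa_{k-1}$ and, for $1\le i\le k$, all probes $(j,b,\Lambda)$ with
$$m_i<j\le m_{i+1},\qquad b\equiv i \pmod 2,\qquad \kappa_{i-1}\notin\Lambda .$$

The set $\mathrm{Tail}(x)$ consists of the tickets of the children of $x$, the keys $(m_k,m]$ with $m>m_k$, and all probes $(j,b,\Lambda)$ with
$$j>m_k,\qquad b\equiv k+1\pmod 2,\qquad \kappa_k\notin\Lambda .$$

Let $L_\varepsilon=\mathrm{Tail}(\varepsilon)$. For $x\ne\varepsilon$, the language $L_x$ consists of

1. the words of $\mathrm{Tail}(x)$;
2. $\mathrm{name}(x)$, $\mathrm{ticket}(x)$ and $\mathrm{key}(x)$;
3. the names of all nodes $y$ with $r(y)=r(x)$ and $|y|\le p(x)$;
4. all tickets whose length is less than $|x|$ and different from $p(x)$;
5. all keys of length less than $|x|$ and all probes of length at most $|x|$ which $x$ does not forbid.

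Note that $L_x$ contains no word forbidden by $x$. The words of $L_x$ which are longer than $x$ are exactly those of $\mathrm{Tail}(x)$.

For $r\ge1$, let $U_r$ consist of all tickets, keys and probes, together with the names of all nodes $y$ with $r(y)=r$. The family $\mathcal L_T$ consists of all $L_x$ and all $U_r$.

These definitions use only comparisons of positions, the child relation and the parity of the number of marks before a position. So $\mathcal L_T$ is automatic, effectively in $T$. Part (b) is the first of the following claims, and part (a) follows from the other three.

**Claim 3.5.** *If $T$ has an infinite branch $f$, then no iterative learner learns $\mathcal L_T$.*

Assume that $M$ is such a learner. Write $L_x^-=L_x-\{\mathrm{ticket}(x),\mathrm{key}(x)\}$ and $L_\varepsilon^-=L_\varepsilon$. One constructs a path $\varepsilon=x_0,x_1,\ldots$ with $m_i=|x_i|\geq f(i)$ for $i\ge1$, and sequences $\sigma_0,\sigma_1,\ldots$, each properly extending the previous one, such that:

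- $\sigma_i$ consists of words of $L_{x_i}^-$ and contains all those of length at most $m_i$;
- after $\sigma_i$, the learner conjectures $L_{x_i}$ and ignores every word of $L_{x_i}^-$.

Lemma 3.3 with $F=\emptyset$ provides $\sigma_0$. Given $\sigma_i$, choose $m_{i+1}$ greater than $m_i$, than $f(i+1)$ and than the lengths of all words in $\sigma_i$. By Lemma 3.4, the node $x_i$ has a child $x_{i+1}$ of this length.

Every word of $\sigma_i$ is shorter than $x_{i+1}$, and it belongs to $L_{x_{i+1}}^-$ for the following reasons.

- A name in $\sigma_i$ has first mark $m_1$ and length at most $m_i=p(x_{i+1})$.
- A ticket in $\sigma_i$ does not have length $m_i$.
- A key in $\sigma_i$ is none of $\kappa_1,\ldots,\kappa_i$.
- A probe in $\sigma_i$ is not forbidden by $x_i$, and $x_i$ and $x_{i+1}$ forbid the same probes of length at most $m_{i+1}$.

The ticket and the key of $x_{i+1}$ lie in $\mathrm{Tail}(x_i)$, so $M$ ignores them after $\sigma_i$. Lemma 3.3, applied to $L_{x_{i+1}}$ with these two words as $F$, provides $\sigma_{i+1}$.

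Let $r=m_1$. All words used so far belong to $U_r$. For $i\ge0$ put
$$Z_i=\{\kappa_{i+1}\}\cup\{(j,b,\Lambda): m_{i+1}<j\le m_{i+2},\ b\equiv i+1 \ (\mathrm{mod}\ 2),\ \kappa_i\notin\Lambda\}.$$
This is a finite subset of $\mathrm{Tail}(x_i)$, so $M$ ignores its words after $\sigma_i$.

Every word of length at most $m_n$ which is forbidden by $x_n$ lies in some $Z_i$. Hence each word of $U_r$ outside all the $Z_i$ belongs to $L^-_{x_n}$ for all large $n$, and therefore occurs in some $\sigma_n$.

Now take the infinite sequence with prefixes $\sigma_0,\sigma_1,\ldots$ and insert the words of $Z_i$ directly after $\sigma_i$, for every $i$. The result is a text for $U_r$ on which $M$ conjectures each of $L_{x_0},L_{x_1},\ldots$. These languages are distinct, as their longest names differ. So $M$ does not converge, and the claim is proved.

*The learner.* Each datum will be either *skipped*, leaving the memory unchanged, or *processed*. The memory holds:

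- the greatest length $N$ of a processed datum, initially $0$;
- a *current node* $x$, with two flags saying whether it is *valid* and whether it is *excused*, initially the root with both flags set;
- the set $A$ of lengths of processed tickets;
- two *stored keys*, as far as they exist: the greatest processed key, and the greatest processed key whose left end differs from that of the first, where keys are ordered by right end and then by left end;
- a set $\Lambda$ of pairwise disjoint keys and two sets $C_0,C_1$ of lengths, all initially empty.

The current node $x$ is *settled* if at least one of the following holds:

- $x$ is valid;
- $|x|\in A$ and $x$ is excused;
- $|x|\in A$ and $\mathrm{key}(x)\in\Lambda$.

A datum $w$ is skipped iff $x$ is settled, $w\in\mathrm{Tail}(x)$ and $|w|>N$. In particular, names are never skipped. Every other datum is processed in five steps.

1. Update $N$, $A$ and the stored keys.
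2. If $w=\mathrm{name}(y)$ and $|y|>|x|$, make $y$ the current node. It is excused iff $x$ was valid. It is valid iff, in addition, it is a child of $x$.
3. If $w$ is a probe $(j,b,\Lambda')$ with $\Lambda'\subseteq\Lambda$, put $j$ into $C_b$.
4. If the key of the current node is stored and is disjoint from all members of $\Lambda$, put it into $\Lambda$.
5. If the current node is not the root, let $r$ be its first mark. If $C_0\cap C_1$ has an element greater than $r$, move to a *final* memory which conjectures $U_r$ and never changes.

A memory which is not final conjectures $L_x$ for its current node $x$.

The new stored keys are always among the old stored keys and the datum. All components of the memory can be written as words of length at most $N$, with the sets of lengths written as bit strings. The update is first-order definable from automatic relations. The well-formed memories, labelled with their conjectures, form an automatic hypothesis space. So this is an automatic learner with word-size memory, and it remains to show that its memory converges to a correct conjecture.

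On a text for $L_\varepsilon$ every datum is skipped, and the initial conjecture is correct.

**Claim 3.6.** *On a text for $L_z$ with $z\neq\varepsilon$, the learner never reaches a final memory.*

Let $m_1,\ldots,m_k$ be the marks of $z$. All names in $L_z$ have first mark $m_1$. Let $j>m_1$ and choose $i\le k$ with $m_i<j\le m_{i+1}$, where $m_{k+1}=\infty$.

The set $\Lambda$ contains only keys from $L_z$, so it never contains $\kappa_{i-1}$. Let $b$ be the parity of $i$. Every probe $(j,b,\Lambda')$ with $\Lambda'\subseteq\Lambda$ is then forbidden by $z$ and does not occur in the text. Hence $j$ never enters $C_b$, and the condition in step 5 never holds.

**Claim 3.7.** *On a text for $L_z$ with $z\neq\varepsilon$, the memory converges and conjectures $L_z$.*

The only name in $L_z$ which is longer than $p(z)$ is $\mathrm{name}(z)$. So $z$ eventually becomes the current node and remains so. All earlier current nodes have length at most $p(z)$.

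Suppose that $\mathrm{ticket}(z)$ or $\mathrm{key}(z)$ is skipped while $y$ is the current node. Then $y$ is settled and $|y|=p(z)$. As $L_z$ has no ticket of length $p(z)$, one has $|y|\notin A$, so $y$ is valid. The next current node after $y$ is $z$, which is therefore excused. If the skipped word is the ticket, then $z$ is a child of $y$ and is even valid.

It follows that $z$ eventually becomes settled. This is clear if $z$ is valid. Otherwise its ticket is processed, so $|z|$ enters $A$, and this suffices if $z$ is excused.

If $z$ is not excused, then $\mathrm{key}(z)$ is processed as well. The only greater keys in $L_z$ are those of $\mathrm{Tail}(z)$, and they all have the left end $|z|\ne p(z)$. So $\mathrm{key}(z)$ stays stored once it has been processed. The keys put into $\Lambda$ before $z$ became current lie inside $(0,p(z)]$ and are disjoint from $\mathrm{key}(z)$. Thus step 4 puts $\mathrm{key}(z)$ into $\Lambda$ as soon as both the name and the key of $z$ have been processed.

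Once $z$ is current and settled, it remains settled. Then $N\ge|z|$, and all data longer than $N$ lie in $\mathrm{Tail}(z)$ and are skipped. So $N$ is constant. The sets $A,\Lambda,C_0,C_1$ can only grow, and they are bounded in terms of $N$. The stored keys depend only on the finite, growing set of processed keys. Hence the memory converges, and by Claim 3.6 it conjectures $L_z$.

**Claim 3.8.** *If $T$ is well-founded, then on every text for $U_r$ the learner reaches a final memory conjecturing $U_r$.*

All names in $U_r$ have first mark $r$, so any final memory reached is correct. Assume that none is reached. Then the current node changes infinitely often.

The valid current nodes form an initial segment of the sequence of current nodes, and this segment is a path from the root. By Lemma 3.4(ii) it is finite. So there is a time $t$ after which the current node is neither valid nor excused. From then on, a settled current node has its key in $\Lambda$.

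Choose $j$ greater than $r$ and than the lengths of all data presented up to time $t$. Consider the cycle in which $N$ first becomes at least $j$, and let $\Lambda_j$ be the value of $\Lambda$ at its beginning. The keys in $\Lambda_j$ are shorter than $j$. So for each $b\in\{0,1\}$, the triple $w=(j,b,\Lambda_j)$ is a probe, and it is presented in some cycle after time $t$. There are two cases for the beginning of that cycle.

First, $N\ge j$. Then $w$ is processed and $\Lambda_j\subseteq\Lambda$, so $j$ enters $C_b$.

Second, $N<j$. Then $\Lambda\subseteq\Lambda_j$. If the current node $x$ is settled, then $\mathrm{key}(x)\in\Lambda_j$, and so $w\notin\mathrm{Tail}(x)$. Thus $w$ is processed whether or not $x$ is settled. This makes the present cycle the one in which $N$ first reaches $j$. Hence $\Lambda=\Lambda_j$, and again $j$ enters $C_b$.

So $j$ enters both $C_0$ and $C_1$, and step 5 leads to a final memory. This contradiction proves the claim and completes the proof of Theorem 3.2. ∎

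**Corollary 3.9.** *The set of automatic families with an iterative automatic learner is $\Pi^1_1$-complete. So is the set of automatic families with a recursive iterative learner. Consequently, iterative learnability of automatic or of indexed families cannot be characterised by an arithmetical, or even a $\Sigma^1_1$, condition on their descriptions.*

**Proof.** Theorem 3.2 gives hardness for both sets. Membership says that there are finite descriptions of a learner and a hypothesis space such that an arithmetical condition holds for all texts. This is a $\Pi^1_1$ statement, since $\Pi^1_1$ is closed under number quantifiers. Finally, no $\Pi^1_1$-hard set is $\Sigma^1_1$. ∎

**Remark 3.10.** If the learner above skips nothing and outputs only a fixed index of the conjectured language, it learns $\mathcal L_T$ for every $T$. Indeed, Claim 3.6 still holds, and on $U_r$ the probes $(r+1,0,\emptyset)$ and $(r+1,1,\emptyset)$ lead to a final memory. So all the families $\mathcal L_T$ have automatic learners with word-size memory. The whole complexity comes from requiring the memory to converge.

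Without memory limits, an automatic family which has any learner has a recursive one [9]. For iterative learners this fails badly. The proof needs only names and tickets.

**Theorem 3.11.** *The existence of an iterative learner of arbitrary computational power is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard for automatic families. Some automatic family has an iterative learner but no hyperarithmetical one.*

**Proof.** The $\Pi^1_1$-hardness is contained in Theorem 3.2. For the rest, take the nodes of Lemma 3.4. Let $K_\varepsilon$ consist of the tickets of the children of the root. For $x\ne\varepsilon$, let $K_x$ consist of

- $\mathrm{name}(x)$ and all shorter names;
- $\mathrm{ticket}(x)$ and all shorter tickets whose length is not $p(x)$;
- the tickets of the children of $x$.

The automatic family $\mathcal K_T$ consists of all $K_x$ and, for childless $x$, also $K_x^-=K_x-\{\mathrm{ticket}(x)\}$. Call a set $S$ of nodes *stable* if it contains the root, contains no childless node, and contains all but finitely many children of each of its members.

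Given a stable set $S$, a learner keeps a finite set $D$ of data. It skips $\mathrm{ticket}(y)$ if $y\in S$ or if $D$ contains a ticket of length $p(y)$. All other data are added to $D$. Let $x$ be the node of a longest name in $D$, or the root if there is none. The learner conjectures $K_x^-$ if $x$ is childless and $\mathrm{ticket}(x)\notin D$, and it conjectures $K_x$ otherwise.

On a text for $K_x$, the ticket of $x$ can be skipped only if $x\in S$. So the conjecture is eventually correct, also for childless $x$. Only finitely many tickets of children of $x$ are stored. For $x\in S$ this holds by stability, and for $x\notin S$ it holds because $\mathrm{ticket}(x)$ is eventually stored. The finite languages $K_x^-$ are clearly learnt. Thus this is an iterative learner for $\mathcal K_T$.

Conversely, let $M$ be an iterative learner for $\mathcal K_T$. Let $S$ consist of the root and all nodes $x$ such that $M$ ignores $\mathrm{ticket}(x)$ after some sequence of at most $|x|$ words from $K_x$, each shorter than $x$. This set is recursive in $M$. It has no childless member $x$, since otherwise $M$ would behave alike on a text for $K_x$ and a text for $K_x^-$.

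For $x\in S$, Lemma 3.3 gives a sequence $\tau$ of words from $K_x$, containing no ticket of length $|x|$, after which $M$ ignores the tickets of all children of $x$. This $\tau$ witnesses $y\in S$ for all sufficiently long children $y$. So $S$ is stable.

If $T$ has an infinite branch $f$, then the reachable nodes with $m_i\ge f(i)$ form a stable set by Lemma 3.4. In the other direction, every stable set computes an infinite path from the root. Its marks bound an infinite branch of $T$, so the jump of the set computes such a branch.

Hence $\mathcal K_T$ has an iterative learner iff $T$ is not well-founded, which gives $\Sigma^1_1$-hardness. For the last statement, use Kleene's recursive tree which has infinite branches but no hyperarithmetical ones [17]. ∎

## 4. Relaxing the Memory Constraints

This section considers automatic learners whose memory need not converge. For hypothesis-size memory the exact complexity carries over. The conversion in the proof is known from work on learners with finitely many memory states [5, 14].

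**Theorem 4.1.** *The set of automatic families having an automatic learner with hypothesis-size memory is $\Pi^1_1$-complete.*

**Proof.** The upper bound is as in Corollary 3.9, and iterative learners have hypothesis-size memory. By Theorem 3.2, it therefore suffices to turn a learner $M$ with hypothesis-size memory into some iterative learner.

Call the pair of memory and last hypothesis the state of $M$. On each text for a language of the family, $M$ assumes only finitely many states. The new learner stores a sequence $\sigma$, initially empty, and conjectures what $M$ conjectures after $\sigma$. It appends a datum $w$ to $\sigma$ iff the state of $M$ after $\sigma w$ differs from its states after all prefixes of $\sigma$.

If $w$ is not appended, it takes $M$ back to its state after some prefix of $\sigma$. Repeating the remainder of $\sigma$ then restores the state after $\sigma$. Inserting these repetitions into a text gives a text for the same language, on which $M$ assumes only finitely many states. Hence $\sigma$ converges. The state after the final $\sigma$ occurs infinitely often on the modified text, so its hypothesis is correct. ∎

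For word-size and unrestricted memory, the obstacle is that too many words may have to be remembered at the same time. The next proof makes this number depend on the running time of a Turing machine. In the halting case it uses a regular colouring of an automatic graph, a notion studied by Barceló, Figueira and Morvan [2].

**Theorem 4.2.** *From a Turing machine $P$ one can compute an automatic family $\mathcal F_P$ of finite languages with the following properties.*

*(a) If $P$ halts on the blank tape, then $\mathcal F_P$ has an iterative automatic learner with word-size memory.*

*(b) Otherwise $\mathcal F_P$ has no automatic learner, even with unrestricted memory.*

*Hence the existence of an automatic learner is undecidable under each of these memory conventions.*

**Proof.** Let $c_0,c_1,\ldots$ be the configurations of the deterministic machine $P$ on the blank tape, written with any number of trailing blanks.

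Consider words $b_1\#\cdots\#b_s$ in which each block is either a configuration or a non-empty string of filler symbols. A *region* is a maximal run of consecutive blocks which are configurations. It is *$t$-pure* if all its blocks are $c_t$. A *pattern* is such a word which has a $0$-pure region.

For patterns $u,v$, write $u\to v$ if both of the following hold:

- $u$ and $v$ have the same length and the same positions of $\#$;
- every region of $u$ contains a region of $v$ in which each block is the successor configuration of the block of $u$ at the same place.

This relation is automatic. Two distinct patterns $u,v$ are *adjacent* if $u\to v$ or $v\to u$. For each pattern $v$, let $\mathrm{query}(v)$ be a copy of $v$ over a new alphabet. The family $\mathcal F_P$ consists of the languages
$$F_{v,y}=\{\mathrm{query}(v),\ \mathrm{conv}(v,y)\}\cup\{\mathrm{conv}(u,z): u\text{ is adjacent to }v,\ z\in\{0,1\}^{|v|}\},$$
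where $v$ is a pattern and $y\in\{0,1\}^{|v|}$.

(a) Suppose that $P$ halts in $c_h$. The *rank* of a pattern is the greatest $t\le h$ for which it has a $t$-pure region. This is an automatic function. If $u\to v$ and $u$ has a $t$-pure region, then $t<h$ and $v$ has a $(t+1)$-pure region. So adjacent patterns have different ranks.

The learner stores the query and, for each $t\le h$, the first datum $\mathrm{conv}(u,z)$ in which $u$ has rank $t$. On a text for $F_{v,y}$, the datum stored for the rank of $v$ is $\mathrm{conv}(v,y)$. So the memory eventually determines the language, and until then a fixed default language is conjectured. The memory consists of $h+2$ tracks and changes at most $h+2$ times.

(b) Suppose that $P$ does not halt. For any $k$, define patterns $u_1,\ldots,u_k$ as follows. Their blocks are indexed by the strings $\beta\in\{0,1\}^k$ in lexicographic order, and all blocks have one width, large enough for $c_0,\ldots,c_k$. Block $\beta$ of $u_j$ is filler if $\beta_j=0$, and it is $c_{\beta_1+\cdots+\beta_{j-1}}$ if $\beta_j=1$.

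The regions of $u_j$ correspond to the prefixes in $\{0,1\}^{j-1}1$, and the region of $0^{j-1}1$ is $0$-pure. For $i<j$, the region of $u_i$ with prefix $s$ contains the region of $u_j$ with prefix $s0^{j-i-1}1$, which holds the successor configuration. So the $u_j$ are pairwise adjacent. Their common length $n$ is at least $k$.

Assume that $M$ is an automatic learner for $\mathcal F_P$. By the pumping lemma, its new memory is at most a constant longer than the longer of its old memory and the datum. After $k\le n$ data of length $n$, it therefore has at most $2^{dn}$ possible memories, where $d$ depends only on $M$.

Take $k>d$. Among the $2^{kn}$ sequences
$$\mathrm{conv}(u_1,y_1),\ \ldots,\ \mathrm{conv}(u_k,y_k)\qquad(y_1,\ldots,y_k\in\{0,1\}^n),$$
two lead to the same memory. Say that they have $y_i\ne y_i'$ at position $i$. Continue both by the same text for $F_{u_i,y_i}-\{\mathrm{conv}(u_i,y_i)\}$. This gives texts for the distinct languages $F_{u_i,y_i}$ and $F_{u_i,y_i'}$ on which $M$ has the same limiting behaviour. So $M$ fails on one of them. ∎

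**Remark 4.3.** Every $\mathcal F_P$ has a linear time learner with one additional stack in the sense of [6]. It pushes all data until $\mathrm{query}(v)$ arrives. Then it pops one word per cycle and searches both the popped and the incoming words for $\mathrm{conv}(v,y)$. So even for families known to be learnable with one stack, it is undecidable whether the stack is needed.

## 5. Conclusion

The machine characterisation of automatic functions is unaffected by alternation. Deterministic, non-deterministic and alternating position-faithful one-tape machines compute the same total functions in linear time.

Learning with these functions behaves very differently from unrestricted learning, for which a decidable criterion exists on automatic families. For iterative learners and for hypothesis-size memory, learnability is $\Pi^1_1$-complete, so any exact criterion is as hard as the well-foundedness of recursive trees. This applies to recursive iterative learners as well as to automatic ones.

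For word-size and unrestricted memory, the existence of an automatic learner is $\Sigma^0_1$-hard and belongs to $\Pi^1_1$. Its exact complexity is not determined here. In particular, it remains open whether it is arithmetical.
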